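\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title[First Slopes via Gauss Sums]
{First Slopes of Artin-Schreier Curves and $p$-Symmetric Numbers via Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

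\begin{abstract}
This paper gives a short proof of a theorem of Moore and Zhu: if one
exponent $\nu$ of $f(x)$ has larger $p$-adic weight than all the others, then
the curve $y^p-y=f(x)$ has first slope $1/s_p(\nu)$ exactly when $\nu$ is
$p$-symmetric. In place of Dwork theory we use a product of Gauss sums, which
after rescaling reduces to a finite product of binomials. Its degree gives
the multiplicity of the slope, by a formula that involves only $p$ and $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $q$ be a power of $p$, and normalize the valuation
$v_q$ on $\bar\Q_p$ by $v_q(q)=1$. The {\bf slopes} of a smooth projective
curve over $\F_q$ are the valuations of the reciprocal roots of the numerator
of its zeta function, counted with multiplicity. The least of them is the
{\bf first slope}. We consider the Artin-Schreier curves
\[
   X_f: y^p-y=f(x),\qquad f=\sum_{i\in\Supp(f)}a_ix^i,\quad a_i\in\F_q^*,
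\]
where $f$ has degree $d\ge 3$ and no element of $\Supp(f)$ is divisible by
$p$. The {\bf $p$-adic weight} $s_p(A)$ of an integer $A\ge0$ is its digit sum
in base $p$. Throughout the paper,
\[
   n\coloneqq\max_{i\in\Supp(f)}s_p(i).
\]
Since $d$ is not a power of $p$, we have $n\ge2$.

The lower bound $1/n$ for the first slope of $X_f$ goes back to Moreno and
Moreno \cite{MM95}. Moreno, Shum, Castro and Kumar \cite{MSCK04} refined the
underlying estimate for exponential sums, and Blache \cite{Bl08} showed that
the generic first slope for a given support is its $p$-density. Moore and Zhu
\cite{MZ24} decided when the bound $1/n$ is attained, for every choice of
coefficients, provided that only one exponent has weight $n$.

Their criterion is as follows. For integers $A=\sum A_ip^i$ and
$B=\sum B_jp^j$ written in base $p$, the product $AB$ is {\bf carry-free} if
$\sum_{i+j=h}A_iB_j\le p-1$ for all $h$. Let $\nu>1$ be prime to $p$. By a
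{\bf factorization} for $\nu$ we mean a triple $(k,\ell,w)$ of positive
integers such that
\[
   \nu w=(p^k-1)\ell,\qquad \ell<p^k,\qquad \nu w\text{ is carry-free}.
\]
One calls $\nu$ {\bf $p$-symmetric} if it has a factorization. A factorization
is {\bf minimal} if $w$ is as small as possible, and the {\bf shift factor}
$e$ is then defined by $p^e\le w<p^{e+1}$.

To state the multiplicity we need one more notion. Let $U$ be the set of
rational numbers in $[0,1)$ with denominator prime to $p$. Each $\lambda\in U$
can be written as $u/(p^r-1)$ with integers $r\ge1$ and $0\le u<p^r-1$, and its
{\bf density} is
\begin{equation}\label{E:density}
   \delta(\lambda)\coloneqq\frac{s_p(u)}{r(p-1)}.
\end{equation}
The base-$p$ expansion of $\lambda$ repeats the $r$ digits of $u$, so
$(p-1)\delta(\lambda)$ is its average digit and does not depend on $r$. Put
\[
   t(\nu)\coloneqq\#\left\{\ell\in\{1,\dots,\nu-1\}\;\middle|\;
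   \delta(\ell/\nu)=1/s_p(\nu)\right\}.
\]

\begin{theorem}\label{T:main}
Every slope of $X_f$ is at least $1/n$. Suppose moreover that $\nu$ is the
only element of $\Supp(f)$ of weight $n$.
\begin{enumerate}
\item Exactly $(p-1)t(\nu)$ slopes of $X_f$ are equal to $1/n$.
\item The first slope is $1/n$ if and only if $\nu$ is $p$-symmetric. Its
multiplicity then lies between $(k-e)(p-1)$ and $(\nu-1)(p-1)$, where
$(k,\ell,w)$ is a minimal factorization and $e$ is the shift factor.
\item If $\nu=p^k-1$, the first slope is $\frac1{k(p-1)}$, with multiplicity
$k(p-1)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Moore and Zhu together with its refinement
on multiplicities \cite[Theorems 1.1 and 6.2]{MZ24}. Part (1) takes the place
of their description of the multiplicity by a ``minimizer height''
\cite[Corollary 5.4]{MZ24}. The count $t(\nu)$ is easy to work with, as two
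applications show. In both, the value of the first slope is due to \cite{MZ24}.

\begin{corollary}\label{C:main}
Let $\nu$ be the only element of $\Supp(f)$ of weight $n$.
\begin{enumerate}
\item If $p\equiv1\bmod n$, then $X_f$ has first slope $1/n$.
\item If $\nu=1+p+\dots+p^{n-1}$, then $X_f$ has first slope $1/n$, with
multiplicity $(p-1)\binom{n+p-2}{n-1}$.
\end{enumerate}
\end{corollary}

The proof in \cite{MZ24} expands the Fredholm determinant of a Dwork operator.
It estimates the matrix entries through a change-making problem, and excludes
cancellation by showing that a partially ordered set of permutations has a
unique maximum. Our proof needs none of these steps. Up to factors of slope at
least $1$, the $L$-function of $f$ is a product of binomials $1-GT^m$, where
each $G$ is a product of Gauss sums. One inequality between digit sums shows
that all these binomials have slope at least $1/n$ and identifies the finitely
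many of slope $1/n$. It remains only to add up their degrees. Besides the
factorization of the zeta function into $L$-functions, which \cite{MZ24} also
uses, we quote two textbook results: Stickelberger's theorem and the
Hasse-Davenport relation.

\begin{remark*}
The ingredients have a long history. Expansion in Gauss sums followed by
Stickelberger's theorem is the method of Ax \cite{Ax64} and of \cite{MSCK04}.
The density, and the inequality in Key Lemma \ref{L:key}, are found in
\cite{Bl08}. Collecting Gauss sums into Frobenius orbits by the
Hasse-Davenport relation is the classical treatment of diagonal polynomials
\cite{We49,Wan04}; see also \cite{Wan06}, where Gauss sums are used for the
zeta functions of a non-diagonal family. The closest relative of our congruence
\eqref{E:congruence} is that of Blache \cite{Bl12}, which describes the part of
lowest possible slope for any support by a finite determinant, and is proved by
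Dwork theory. What we add is the observation that the product over orbits,
although infinite in general, yields Theorem \ref{T:main} directly.
\end{remark*}

\vspace{3mm}

\noindent{\bf Organization of the paper:}
Section \ref{S:weight} contains the inequality between digit sums, and Section
\ref{S:symmetric} relates $t(\nu)$ to $p$-symmetry. The product formula is
derived in Section \ref{S:gauss}. Theorem \ref{T:main} and Corollary
\ref{C:main} are proved in Section \ref{S:proof}.

\section{\texorpdfstring{$p$}{p}-adic weight and density}\label{S:weight}

We begin with three standard facts about digit sums.

\begin{lemma}\label{L:weight}
Let $A,B\ge0$ and $r\ge1$ be integers.
\begin{enumerate}
\item We have $s_p(A+B)\le s_p(A)+s_p(B)$ and $s_p(AB)\le s_p(A)s_p(B)$. The
latter is an equality if and only if $AB$ is carry-free.
\item If $A>0$, and $A'\in\{1,\dots,p^r-1\}$ is congruent to $A$ modulo
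$p^r-1$, then $s_p(A')\le s_p(A)$. In particular, a positive multiple of
$p^r-1$ has weight at least $r(p-1)$.
\item If $1\le\ell<p^r$, then $s_p((p^r-1)\ell)=r(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For integers $c_h\ge0$ we have $s_p(\sum c_hp^h)\le\sum c_h$, with equality
if and only if all $c_h\le p-1$, because each carry lowers $\sum c_h$ by $p-1$.
Apply this to $c_h=A_h+B_h$ and to $c_h=\sum_{i+j=h}A_iB_j$.

(2) If $A\ge p^r$, write $A=bp^r+c$ with $0\le c<p^r$. Then $b+c$ is positive,
smaller than $A$, and congruent to $A$, and
$s_p(b+c)\le s_p(b)+s_p(c)=s_p(A)$. Repeating this step leads to $A'$.

(3) We have $(p^r-1)\ell=(\ell-1)p^r+\bigl((p^r-1)-(\ell-1)\bigr)$. The two
summands occupy different digits, and their weights are $s_p(\ell-1)$ and
$r(p-1)-s_p(\ell-1)$.
\end{proof}

Our Gauss sums will be indexed by the set
\[
   \cE\coloneqq\Bigl\{\bl=(\lambda_i)\in U^{\Supp(f)}\Bigm|
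   \bl\ne0,\ \sum_i i\lambda_i\in\Z\Bigr\}.
\]
For $\bl\in\cE$ we write $\delta(\bl)\coloneqq\sum_i\delta(\lambda_i)$.

\begin{keylemma}\label{L:key}
Every $\bl\in\cE$ satisfies $\delta(\bl)\ge1/n$. If $\nu$ is the only element
of $\Supp(f)$ of weight $n$, then equality holds for exactly $t(\nu)$ elements
of $\cE$.
\end{keylemma}

\begin{proof}
Write $\lambda_i=u_i/(p^r-1)$ with a common $r$. Then $\sum_i iu_i$ is a
positive multiple of $p^r-1$, so Lemma \ref{L:weight} gives
\[
   r(p-1)\le s_p\Bigl(\sum_i iu_i\Bigr)\le\sum_i s_p(i)s_p(u_i)
   \le n\sum_i s_p(u_i)=r(p-1)\,n\,\delta(\bl).
\]
This proves the bound. If $\nu$ is the only exponent of weight $n$, the last
inequality is strict unless $u_i=0$ for all $i\ne\nu$. The elements of $\cE$
with this property are given by $\lambda_\nu=\ell/\nu$ with $1\le\ell<\nu$, and
by definition $t(\nu)$ of them have density $1/n$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-symmetric numbers and the count
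\texorpdfstring{$t(\nu)$}{t}}\label{S:symmetric}

This section translates $p$-symmetry into a statement about densities. The
reduction of $w$ and the shifts $p^jw$ in the proof are taken from
\cite[Section 4]{MZ24}.

\begin{proposition}\label{P:symmetric}
Let $\nu>1$ be prime to $p$.
\begin{enumerate}
\item If $t(\nu)>0$, then $\nu$ is $p$-symmetric.
\item If $\nu$ is $p$-symmetric, with minimal factorization $(k,\ell,w)$ and
shift factor $e$, then $t(\nu)\ge k-e\ge1$.
\item If $\nu=p^k-1$, then $t(\nu)=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:weight}(1) and (3), positive integers $k,\ell,w$ with
$\nu w=(p^k-1)\ell$ and $\ell<p^k$ form a factorization if and only if
\begin{equation}\label{E:carry-free}
   s_p(\nu)s_p(w)=k(p-1).
\end{equation}

(1) Let $\ell$ be counted by $t(\nu)$. Choose $k\ge1$ with $\nu\mid p^k-1$ and
put $w=(p^k-1)\ell/\nu$. Then $\ell<\nu<p^k$, and the equation
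$\delta(\ell/\nu)=1/s_p(\nu)$ is \eqref{E:carry-free}.

(2) Let $w'\in\{1,\dots,p^k-1\}$ be congruent to $w$ modulo $p^k-1$. Then
$w'\le w$, so $\nu w'=(p^k-1)\ell'$ with $1\le\ell'\le\ell$. By Lemma
\ref{L:weight},
\[
   k(p-1)=s_p(\nu w')\le s_p(\nu)s_p(w')\le s_p(\nu)s_p(w)=k(p-1).
\]
Hence $(k,\ell',w')$ is a factorization. Minimality gives $w=w'<p^k$, so $e<k$.
For $0\le j<k-e$, the integer $p^jw$ is less than $p^k$ and has weight
$k(p-1)/s_p(\nu)$. It is not $p^k-1$, since $s_p(\nu)\ge2$. Thus
$p^j\ell/\nu=p^jw/(p^k-1)$ lies in $U$ and has density $1/s_p(\nu)$, and the
$k-e$ integers $p^j\ell$ are all counted by $t(\nu)$.

(3) Here $\delta(\ell/\nu)=s_p(\ell)/s_p(\nu)$, so the integers counted are
$1,p,\dots,p^{k-1}$.
\end{proof}

\section{\texorpdfstring{$L$}{L}-functions as products of Gauss sums}
\label{S:gauss}

\subsection{Three classical theorems}

Let $\psi:\F_p\to\bar\Q_p^{\,*}$ be a nontrivial additive character, and let
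$\psi_m=\psi\circ\Tr_{\F_{q^m}/\F_p}$. Put
\[
   S_m\coloneqq\sum_{x\in\F_{q^m}}\psi_m(f(x)),\qquad
   L_\psi(T)\coloneqq\exp\Bigl(\sum_{m\ge1}S_m\frac{T^m}m\Bigr).
\]
By Weil's theorem (see \cite{We48,Bom66}), we have
$L_\psi(T)=\prod_{j=1}^{d-1}(1-\alpha_jT)$ with algebraic integers $\alpha_j$,
and the numerator of the zeta function of $X_f$ is the product of the
$L_\psi(T)$ over the $p-1$ choices of $\psi$. We now fix $\psi$.

Let $U_m\coloneqq\{\lambda\in U\mid(q^m-1)\lambda\in\Z\}$, and let $\hat z$ be
the Teichm\"uller lift of $z$. As $\lambda$ runs over $U_m$, the map
$z\mapsto\hat z^{(q^m-1)\lambda}$ runs once over the characters of
$\F_{q^m}^*$. For $\lambda\in U_m$ and $c\in\F_q^*$, define the Gauss sum
\[
   g_m(\lambda,c)\coloneqq-\sum_{z\in\F_{q^m}^*}
   \hat z^{-(q^m-1)\lambda}\,\psi_m(cz).
\]
Then $g_m(0,c)=1$. The substitution $z\mapsto z^q$ shows that $g_m(\lambda,c)$
is unchanged when $\lambda$ is replaced by $q\lambda\bmod1$. The
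Hasse-Davenport relation \cite[Section 11.5]{BEW98} and Stickelberger's theorem
\cite[Section 11.2]{BEW98} state, respectively, that
\begin{align}
   g_{bm}(\lambda,c)&=g_m(\lambda,c)^b\qquad(b\ge1),\label{E:HD}\\
   v_q(g_m(\lambda,c))&=m\,\delta(\lambda).\label{E:St}
\end{align}
(Both are usually stated for $c=1$. The general case follows from the identity
$g_m(\lambda,c)=\hat c^{(q^m-1)\lambda}g_m(\lambda,1)$.)

\subsection{The product formula}

Multiplication by $q$ modulo $1$ permutes $\cE$, and the fixed points of its
$m$-th iterate form the finite set $\cE_m\coloneqq\cE\cap U_m^{\Supp(f)}$. These
sets cover $\cE$. So every orbit $O$ is finite, there are finitely many orbits
of each size, and $O\subseteq\cE_m$ if and only if $|O|$ divides $m$. For an
orbit $O$, choose $\bl\in O$ and put
\[
   G_O\coloneqq\prod_{i\in\Supp(f)}g_{|O|}(\lambda_i,a_i).
\]
This does not depend on the choice of $\bl$, and \eqref{E:St} gives
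\begin{equation}\label{E:valuation}
   v_q(G_O)=|O|\,\delta(\bl)\qquad\text{for all }\bl\in O.
\end{equation}

\begin{proposition}\label{P:product}
As formal power series in $T$,
\[
   L_\psi(T)\,R(T)=\prod_{O}\bigl(1-G_OT^{|O|}\bigr),
\]
where $O$ runs over the orbits in $\cE$, and $R(T)$ is a finite product of
factors $(1-\beta T)^{\pm1}$ with $v_q(\beta)\ge1$.
\end{proposition}

\begin{proof}
For $x\in\F_{q^m}^*$, Fourier inversion on $\F_{q^m}^*$ gives
\[
   \psi_m(a_ix^i)=\frac1{1-q^m}\sum_{\lambda\in U_m}
   g_m(\lambda,a_i)\,\hat x^{(q^m-1)i\lambda}.
\]
Multiply these identities over the $N\coloneqq\#\Supp(f)$ exponents $i$ and
sum over $x\ne0$. The left side becomes $S_m-1$. On the right, the sum of
$\hat x^{(q^m-1)\sum i\lambda_i}$ is $q^m-1$ if $\sum i\lambda_i\in\Z$, and is
$0$ otherwise. Separating the term $\bl=0$, we obtain
\begin{equation}\label{E:sums}
   (1-q^m)^{N-1}(1-S_m)-1=\sum_{\bl\in\cE_m}\prod_i g_m(\lambda_i,a_i)
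   =\sum_{|O|\text{ divides }m}|O|\,G_O^{m/|O|},
\end{equation}
where the second equality is \eqref{E:HD}. With $\alpha_0\coloneqq1$ we have
$1-S_m=\sum_{j=0}^{d-1}\alpha_j^m$, so the left side of \eqref{E:sums} equals
\[
   -S_m+\sum_{h=1}^{N-1}\sum_{j=0}^{d-1}(-1)^h\binom{N-1}h(q^h\alpha_j)^m.
\]
Now multiply \eqref{E:sums} by $-T^m/m$, sum over $m\ge1$, and exponentiate. The
term $-S_m$ gives $L_\psi(T)$. The double sum gives $R(T)$, with each $\beta$
of the form $q^h\alpha_j$, $h\ge1$. Each orbit $O$ gives $1-G_OT^{|O|}$.
\end{proof}

\section{Proofs of the theorem and its corollary}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\bar\Z_p$ be the valuation ring of $\bar\Q_p$ and $\fm$ its maximal ideal.
Choose $\varpi\in\bar\Q_p$ with $v_q(\varpi)=1/n$, and replace $T$ by
$T/\varpi$ in Proposition \ref{P:product}. Since $n\ge2$, the series
$R(T/\varpi)$ and its inverse lie in $1+T\fm[[T]]$. By \eqref{E:valuation} and
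Key Lemma \ref{L:key}, each $c_O\coloneqq G_O/\varpi^{|O|}$ lies in $\bar\Z_p$,
and it is a unit exactly when $\delta=1/n$ on $O$. Therefore
$L_\psi(T/\varpi)$ has coefficients in $\bar\Z_p$, and coefficientwise
\begin{equation}\label{E:congruence}
   \prod_{j=1}^{d-1}\Bigl(1-\frac{\alpha_j}\varpi T\Bigr)=L_\psi(T/\varpi)
   \equiv\prod_{\delta=1/n\text{ on }O}\bigl(1-c_OT^{|O|}\bigr)\pmod\fm.
\end{equation}
In particular the $\alpha_j/\varpi$ are the roots of a monic polynomial over
$\bar\Z_p$, so $v_q(\alpha_j)\ge1/n$ for all $j$. As $\psi$ was arbitrary, every
slope of $X_f$ is at least $1/n$.

Suppose now that $\nu$ is the only exponent of weight $n$, and compare degrees
modulo $\fm$ in \eqref{E:congruence}. The degree of the left side is the number
of $j$ with $v_q(\alpha_j)=1/n$. By Key Lemma \ref{L:key}, the orbits on the
right partition a set of $t(\nu)$ elements. Their $c_O$ are units, so the right
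side is a polynomial of degree $\sum|O|=t(\nu)$ over the field $\bar\Z_p/\fm$.
Adding over the $p-1$ characters $\psi$ proves (1). Parts (2) and (3) follow
from (1), Proposition \ref{P:symmetric} and the trivial bound
$t(\nu)\le\nu-1$.
\end{proof}

\begin{remark}
The passage from the sums $S_m$ to a product is what removes the problem of
cancellation. For $f=x^3$ over $\F_4$ we have $L_\psi(T)=(1+2T)^2$ and
$S_m=-2(-2)^m$. The first slope is $1/2$, yet $v_q(S_m)>m/2$ for every $m$. The
two Gauss sums cancel to leading order in \eqref{E:sums}, while in
\eqref{E:congruence} each contributes $1$ to the degree.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C:main}]
We apply Theorem \ref{T:main}(1), using the congruence
$A\equiv s_p(A)\bmod(p-1)$.

(1) As $n\mid p-1$ and $\nu\equiv n\bmod(p-1)$, the number $\ell=\nu/n$ is an
integer with $1\le\ell<\nu$. Taking $r=1$ and $u=(p-1)/n$ in \eqref{E:density}
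gives $\delta(\ell/\nu)=1/n$. Hence $t(\nu)>0$.

(2) Here $\ell/\nu=(p-1)\ell/(p^n-1)$, so $t(\nu)$ counts the multiples $u$ of
$p-1$ with $0<u<p^n-1$ and $s_p(u)=p-1$. Every string of $n$ digits with sum
$p-1$ represents such a multiple, and there are $\binom{n+p-2}{n-1}$ of these
strings.
\end{proof}

\end{document}
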